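# A Separable Retract of $\mathbb N^*$ That Is Not a Retract of $\beta\mathbb N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct in $\mathsf{ZFC}$ a separable closed subspace of $\mathbb N^*=\beta\mathbb N\setminus\mathbb N$ that is a retract of $\mathbb N^*$, but not of $\beta\mathbb N$. This answers a question of Hart and van Mill. The example is the absolute of a closed subset of a Cantor cube, defined in terms of slaloms.

## 1. Introduction

Every retract of $\beta\mathbb N$ is compact, separable and extremally disconnected, and every such space is homeomorphic to a retract of $\beta\mathbb N$. Whether a given copy is a retract depends on how it is embedded. Shapiro [Sha85] and Simon [Sim87] independently found closed separable subspaces of $\beta\mathbb N$ that are not retracts. Bella, Błaszczyk and Szymański [BBS94] determined the absolute retracts that have no isolated points and $\pi$-weight at most $\aleph_1$.

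Less is known about retracts of $\mathbb N^*$. A subspace of $\mathbb N^*$ that is a retract of $\beta\mathbb N$ is clearly a separable retract of $\mathbb N^*$. Hart and van Mill ask whether the converse holds, in their comments on the problem of describing the retracts of the two spaces [HM25, Question 23]. In algebraic terms, let $q$ be a homomorphism from $\mathcal P(\mathbb N)/\mathrm{fin}$ onto a $\sigma$-centred algebra. If $q$ has a right inverse, does it have one that lifts to a homomorphism into $\mathcal P(\mathbb N)$?

In this article we show in $\mathsf{ZFC}$ that the answer is negative. We find a separable retract $K$ of $\mathbb N^*$ such that no continuous map $\beta\mathbb N\to\mathbb N^*$ is the identity on a nonempty open subset of $K$ (Theorem 5.1).

### 1.1. Overview

In Section 2 we define a compact space $X$, one of whose coordinates lies in ${}^{\mathfrak c}2$ (Section 2.1). We show that $X$ is separable, and that each countable subset of $X$ has this coordinate in a fixed countable set $T$ throughout some nonempty open set (Section 2.2). This reduces the candidates for a retraction of $\beta\mathbb N$ to the $\mathfrak c$ many functions $\mathbb N\to T$.

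Section 3 gives a supply of continuous maps from $\mathbb N^*$ to the absolute of $X$. In Section 4 we choose one of them, together with a filter that diagonalises against all functions $\mathbb N\to T$. Section 5 derives the main theorem.

### 1.2. Preliminaries

We write $\mathfrak c=2^{\aleph_0}$. *Almost all* means all but finitely many, and $=^*$ and $\subseteq^*$ denote equality and inclusion with finitely many exceptions. The Stone space of a Boolean algebra $\mathbb B$ is $\mathrm{St}(\mathbb B)$. For a countably infinite set $N$ we thus have $\beta N=\mathrm{St}(\mathcal P(N))$ and $N^*=\mathrm{St}(\mathcal P(N)/\mathrm{fin})$.

For a compact zero-dimensional space $X$, the algebra $\mathrm{CO}(X)$ of clopen sets is dense in the complete algebra $\mathrm{RO}(X)$ of regular open sets. The *absolute* of $X$ is $\mathrm{St}(\mathrm{RO}(X))$.

Apart from Stone duality, we need only the following classical results. For (1) see [Kop89], for (2) and (3) see [Eng89], and for (4) see the construction of an Aronszajn tree in [Kun80, Chapter II].

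**Fact 1.1.**

1. (Sikorski) A homomorphism from a subalgebra of $\mathbb A$ into a complete Boolean algebra extends to $\mathbb A$.
2. The cube ${}^J2$ is separable if $|J|\le\mathfrak c$.
3. Every regular open subset of a cube ${}^J2$ depends on countably many coordinates.
4. There are injections $e_\delta\colon\delta\to\omega$, for $\delta<\omega_1$, such that $e_\delta{\restriction}\gamma=^*e_\gamma$ whenever $\gamma<\delta$. $\square$

We fix injections as in (4) for the rest of the article.

**Lemma 1.2.** If a homomorphism $h\colon\mathbb B\to\mathbb B$ is the identity on a dense subalgebra, then it is the identity.

*Proof.* Each $a\in\mathbb B$ is the supremum of the members of the subalgebra below it, and these lie below $h(a)$. Hence $a\le h(a)$. The same holds for the complement of $a$, so $a=h(a)$. $\square$

### 1.3. Acknowledgements

Several ingredients come from earlier work.

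- Section 3 adapts Dow's construction of a non-trivial copy of $\mathbb N^*$ [Dow14], which combines an Aronszajn tree with Fact 1.1(3).
- Translating a fixed ultrafilter of regular open sets is a device of van Douwen; see [HM25, comments on Question 16].
- Using slaloms to keep countable sets from being dense follows the constructions of non-separable ccc spaces in [Bel80, Tod00].
- Section 4 is a measure-theoretic form of Kunen's method of independent families [Kun72], a method that also underlies [Sim87].

## 2. A space defined by slaloms

We begin with the space whose absolute will be our example.

### 2.1. Tests and violations

Let $Z={}^{\mathfrak c}2$ and fix a countable dense set $T=\{t_j\mid j\in\omega\}\subseteq Z$. Let $Y=\prod_{n\in\omega}{}^n2$.

**Definition 2.1.** A *slalom* is a sequence $S$ such that $S(n)\subseteq{}^n2$ and $|S(n)|\le n$ for all $n\in\omega$.

A *test* is a pair $w=(\delta_w,\langle W^w_n\mid n\in\omega\rangle)$, where $\delta_w<\omega_1$, each $W^w_n$ is clopen in $Z$, and each $t\in T$ belongs to $W^w_n$ for almost all $n$.

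We write $\mathcal S$ for the set of slaloms and $\mathcal W$ for the set of tests.

Both sets have size $\mathfrak c$, so
$$\Omega={}^{\omega_1}2\times{}^{\mathcal W}Y\times{}^{\mathcal W\times\mathcal S}2$$
is a Cantor cube of weight $\mathfrak c$. We write a point of $Z\times\Omega$ as $(z,p)$ or as $(z,b,y,c)$, and we write $y_w$ for $y(w)$. The *support* of $b$ is $b^{-1}(1)$.

**Definition 2.2.** Let $(w,S)\in\mathcal W\times\mathcal S$, let $\beta<\delta_w$ and let $n=e_{\delta_w}(\beta)$. The point $(z,b,y,c)$ *violates $(w,S)$ at $\beta$* if
$$b(\beta)=1,\qquad y_w(n)\in S(n),\qquad z\notin W^w_n.$$
It *violates $(w,S)$* if it does so at some $\beta<\delta_w$.

Let $X$ be the set of points $(z,b,y,c)$ that violate no pair $(w,S)$ with $c(w,S)=1$. For $x\in Z\times\Omega$, let $\varphi(x)$ be obtained from $x$ by setting $c(w,S)=0$ for every pair that $x$ violates.

Violation at a given $\beta$ is a clopen condition that does not involve $c$. Hence $X$ is a nonempty compact zero-dimensional space, $\varphi$ maps $Z\times\Omega$ into $X$, and $\varphi$ is the identity on $X$. A point stays in $X$ if any values of $b$ or $c$ are changed to $0$.

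We will need two partial continuity properties of $\varphi$.

**Lemma 2.3.**

1. If $t\in T$, then $p\mapsto\varphi(t,p)$ is continuous on $\Omega$.
2. If $p=(b,y,c)$ and $b$ has finite support, then $z\mapsto\varphi(z,p)$ is continuous on $Z$.

*Proof.* It suffices to check a coordinate $c(w,S)$. In (1), violations can occur only at the finitely many $\beta$ with $t\notin W^w_{e_{\delta_w}(\beta)}$. In (2), they can occur only in the support of $b$. In both cases, violating $(w,S)$ is therefore a clopen condition. $\square$

### 2.2. Countable subsets

**Lemma 2.4.** The space $X$ is separable.

*Proof.* Let $D\subseteq\Omega$ be countable and dense, and let $O\subseteq X$ be nonempty and open. Then $O$ contains a point $(z,p)$ whose $b$-component has finite support. Since $\varphi(z,p)=(z,p)$, Lemma 2.3(2) gives $t\in T$ with $\varphi(t,p)\in O$. Lemma 2.3(1) then gives $p'\in D$ with $\varphi(t,p')\in O$. Thus $\varphi[T\times D]$ is dense. $\square$

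This dense set lies over $T$. The next lemma shows that every countable set does so on a dense open part of $X$.

**Lemma 2.5.** Let $C\subseteq X$ be countable and let $O\subseteq X$ be nonempty and open. Then there is a nonempty clopen $P\subseteq O$ such that $z\in T$ for every $(z,b,y,c)\in C\cap P$.

*Proof.* We may write $C=\{(z^j,b^j,y^j,c^j)\mid j\in\omega\}$. Choose $x=(z,b,y,c)\in O$ and a finite set $F$ of coordinates such that
$$O'=\{x'\in X\mid x'\text{ agrees with }x\text{ on }F\}\subseteq O.$$
We may assume that $b$ and $c$ vanish outside $F$. Choose $\delta<\omega_1$ so large that

(i) $\beta<\delta$ for each coordinate $b(\beta)$ in $F$, and $\delta_{w'}<\delta$ for each coordinate $c(w',S')$ in $F$;

(ii) for each $j$, the support of $b^j$ is contained in $\delta$ or meets $\delta$ in an infinite set.

For the finitely many $n$ of the form $e_\delta(\beta)$ with $b(\beta)=1$, let $W_n=Z$. For the other $n$, let $W_n$ be a clopen set that contains $t_0,\dots,t_n$ and omits every $z^j$ with $j<n$ and $z^j\notin T$. Then $w=(\delta,\langle W_n\mid n\in\omega\rangle)$ is a test. Define a slalom by $S(n)=\{y^j_w(n)\mid j<n\}$, and let
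$$P=\{(z',b',y',c')\in O'\mid b'(\delta)=1\text{ and }c'(w,S)=1\}.$$

To see that $P\neq\varnothing$, change the coordinates $b(\delta)$ and $c(w,S)$ of $x$ to $1$. By (i), neither belongs to $F$, and the value $b(\delta)$ plays no role for the pairs $(w',S')$ with $c(w',S')=1$. The new point does not violate $(w,S)$, since $W_{e_\delta(\beta)}=Z$ whenever $\beta<\delta$ and $b(\beta)=1$. Hence it belongs to $P$.

Finally, suppose that $(z^j,b^j,y^j,c^j)\in P$ and $z^j\notin T$. Since $b^j(\delta)=1$, by (ii) there are infinitely many $\beta<\delta$ with $b^j(\beta)=1$. For almost all $n$ we have $y^j_w(n)\in S(n)$ and $z^j\notin W_n$. So this point violates $(w,S)$ although $c^j(w,S)=1$, which contradicts the definition of $X$. $\square$

## 3. Maps from the remainder to the absolute

In this section, $N$ is the union of pairwise disjoint nonempty finite sets $I_k$, for $k\in\omega$. We are given an arbitrary sequence of points
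$$x_m=(z_m,p_m)=(z_m,b_m,y_m,c_m)\in Z\times\Omega\qquad(m\in N).$$
We turn it into a homomorphism $\mathrm{RO}(X)\to\mathcal P(N)/\mathrm{fin}$ by cutting the support of each $b_m$ down to a finite set.

**Definition 3.1.** For $\delta<\omega_1$ and $m\in I_k$, let
$$b^\delta_m(\beta)=\begin{cases}b_m(\beta)&\text{if }\beta<\delta\text{ and }e_\delta(\beta)<k,\\0&\text{otherwise.}\end{cases}$$
Let $p^\delta_m=(b^\delta_m,y_m,c_m)$ and $x^\delta_m=(z_m,p^\delta_m)$. For $P\in\mathrm{CO}(X)$, let
$$\sigma^\delta(P)=\{m\in N\mid\varphi(x^\delta_m)\in P\}.$$

**Lemma 3.2.** If $\gamma\le\delta<\omega_1$, then $b^\delta_m{\restriction}\gamma=b^\gamma_m{\restriction}\gamma$ for almost all $m$.

*Proof.* This holds for $m\in I_k$ once $k$ exceeds $e_\gamma(\beta)$ and $e_\delta(\beta)$ for each of the finitely many $\beta<\gamma$ at which these values differ. $\square$

A clopen set $P\subseteq X$ is determined by finitely many coordinates, and whether a point violates $(w,S)$ depends on $b$ only through $b{\restriction}\delta_w$. We may therefore fix $\gamma_P<\omega_1$, independently of the sequence, such that whether $\varphi(x)\in P$ depends on $b$ only through $b{\restriction}\gamma_P$. Let
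$$\sigma(P)=\sigma^{\gamma_P}(P).$$
By Lemma 3.2, $\sigma(P)=^*\sigma^\delta(P)$ for all $\delta\ge\gamma_P$. Since each $\sigma^\delta$ is a homomorphism, $\sigma$ preserves the Boolean operations modulo finite sets.

**Theorem 3.3.** There is a homomorphism $s\colon\mathrm{RO}(X)\to\mathcal P(N)/\mathrm{fin}$ such that $s(P)$ is the class of $\sigma(P)$ for every $P\in\mathrm{CO}(X)$.

*Proof.* For $t\in T$, Lemma 2.3(1) shows that $P\mapsto\{p\in\Omega\mid\varphi(t,p)\in P\}$ is a homomorphism $\mathrm{CO}(X)\to\mathrm{CO}(\Omega)$. By Fact 1.1(1), extend it to
$$h_t\colon\mathrm{RO}(X)\to\mathrm{RO}(\Omega).$$

Regard $\Omega$ as a group under coordinatewise addition modulo $2$. Fix an ultrafilter $v$ on $\mathrm{RO}(\Omega)$ that contains every clopen neighbourhood of $0$. For $p\in\Omega$, let
$$v_p=\{U\in\mathrm{RO}(\Omega)\mid U+p\in v\}.$$
This is an ultrafilter, and a clopen set belongs to it exactly when it contains $p$. If $U$ depends only on coordinates where $p$ and $p'$ agree, then $U+p=U+p'$, so $U\in v_p$ if and only if $U\in v_{p'}$.

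For each $m\in N$, choose an ultrafilter $u_m$ on $T$ that converges to $z_m$. For $\delta<\omega_1$, define a homomorphism $s^\delta\colon\mathrm{RO}(X)\to\mathcal P(N)$ by
$$m\in s^\delta(a)\iff\{t\in T\mid h_t(a)\in v_{p^\delta_m}\}\in u_m.$$

Fix $a\in\mathrm{RO}(X)$. By Fact 1.1(3) and the countability of $T$, there is $\gamma<\omega_1$ such that every $h_t(a)$ depends on $b$ only through $b{\restriction}\gamma$. By Lemma 3.2, $s^\delta(a)=^*s^\gamma(a)$ for all $\delta\ge\gamma$. Let $s(a)$ be the common class of these sets. One $\delta$ serves for any finitely many elements, so $s$ is a homomorphism.

Now let $P$ be clopen. Then $m\in s^\delta(P)$ if and only if
$$T\cap\{z\in Z\mid\varphi(z,p^\delta_m)\in P\}\in u_m.$$
Since $b^\delta_m$ has finite support, the set in braces is clopen by Lemma 2.3(2). Its trace on $T$ thus belongs to $u_m$ exactly when it contains $z_m$. Hence $s^\delta(P)=\sigma^\delta(P)$ for every $\delta$. $\square$

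## 4. Choosing the sequence

We now choose the points $x_m$, a few coordinates at a time. Meanwhile we build a filter on $N$. The remaining coordinates must stay free over this filter, and we arrange this by making them stochastically independent of it.

### 4.1. Independent samples

For $k\in\omega$, define the finite sets
$$Y_k=\prod_{n<k}{}^n2,\qquad\mathcal S_k=\{S{\restriction}k\mid S\in\mathcal S\}.$$
Let $I_k$ be the set of all functions from ${}^k2$ to $Y_k\times{}^{\mathcal S_k}2$, and let $N=\bigcup_k I_k$. Fix a free ultrafilter $\mathcal U$ on $\omega$, and for $M\subseteq N$ put
$$\mu(M)=\lim_{k\to\mathcal U}\frac{|M\cap I_k|}{|I_k|}.$$
This is a finitely additive probability measure that vanishes on finite sets.

**Definition 4.1.** Let $\rho\in{}^\omega2$. For $m\in I_k$ with $m(\rho{\restriction}k)=(\bar y,\tau)$, define the *samples* $y^\rho_m\in Y$, $c^\rho_m\in{}^{\mathcal S}2$ and $d^\rho_m\in2$ as follows:

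- $y^\rho_m$ extends $\bar y$ by zeros;
- $c^\rho_m(S)=\tau(S{\restriction}k)$;
- $d^\rho_m$ is the value of $c^\rho_m$ at the empty slalom.

Let $\mathcal R_\rho$ be the algebra of all $R\subseteq N$ such that, for every $k$, whether $m\in I_k$ belongs to $R$ depends only on $m(\rho{\restriction}k)$.

Let $\mathcal E_\rho$ consist of all $E\subseteq N$ such that for every $\varepsilon>0$ some $E'$ in the algebra generated by $\bigcup_{\rho'\ne\rho}\mathcal R_{\rho'}$ satisfies $\mu(E\mathbin\triangle E')<\varepsilon$.

The family $\mathcal E_\rho$ is an algebra and is closed under finite changes. Finitely many distinct reals have distinct restrictions to almost all $k$, so the algebras $\mathcal R_\rho$ are mutually independent with respect to $\mu$.

**Lemma 4.2.** Let $M\subseteq N$. For all but countably many $\rho$ we have
$$\mu(M\cap E\cap R)=\mu(M\cap E)\,\mu(R)\qquad\text{for all }E\in\mathcal E_\rho\text{ and }R\in\mathcal R_\rho.$$

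*Proof.* Suppose that this fails for $\rho$. By approximation, it fails for some $R_\rho\in\mathcal R_\rho$ and some $E_\rho$ in the algebra generated by $\bigcup_{\rho'\in F_\rho}\mathcal R_{\rho'}$, where $F_\rho$ is finite and $\rho\notin F_\rho$. With a suitable sign, the function
$$f_\rho=\pm\,\mathbf 1_{E_\rho}\cdot\bigl(\mathbf 1_{R_\rho}-\mu(R_\rho)\bigr)$$
satisfies $\int_Mf_\rho\,d\mu>0$. It takes finitely many values, and $|f_\rho|\le1$.

If there are uncountably many such $\rho$, then for some $\varepsilon>0$ infinitely many have $\int_Mf_\rho\,d\mu>\varepsilon$. Among these, choose $\rho_j$ for $j\in\omega$ with
$$\rho_j\notin\bigcup_{i<j}(F_{\rho_i}\cup\{\rho_i\}).$$
For $i<j$, the set $R_{\rho_j}$ is independent of $f_{\rho_i}\cdot\mathbf 1_{E_{\rho_j}}$, so $\int f_{\rho_i}f_{\rho_j}\,d\mu=0$. By the Cauchy–Schwarz inequality,
$$l\varepsilon\le\int_M\sum_{j<l}f_{\rho_j}\,d\mu\le\Bigl(\int\bigl(\sum_{j<l}f_{\rho_j}\bigr)^2d\mu\Bigr)^{1/2}\le\sqrt l$$
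for every $l$, which is impossible. $\square$

### 4.2. Filling in the coordinates

We divide the coordinates of $Z\times\Omega$ into *slots*. Each coordinate $z(\xi)$ is a slot, and so is each coordinate $b(\beta)$. Each test $w$ has one slot, consisting of $y_w$ and all $c(w,S)$.

A test $w$ *needs* the slots $b(\beta)$ for $\beta<\delta_w$, and the slots $z(\xi)$ on which some $W^w_n$ depends. There are countably many of these.

Fix a one-to-one enumeration $\langle\lambda_\eta\mid\eta<\mathfrak c\rangle$ of the slots in which the slot of every test comes after those it needs. To obtain one, list the slots in order type $\mathfrak c$, insert before each test the slots it needs, and keep only first occurrences. Every proper initial segment still has size less than $\mathfrak c$.

Let $\mathbb A_\eta$ be the subalgebra of $\mathrm{CO}(X)$ generated by the coordinates in the slots before $\lambda_\eta$. These algebras form a continuous increasing chain with union $\mathrm{CO}(X)$.

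**Definition 4.3.** To *fill a slot with* $\rho\in{}^\omega2$ is to define its coordinates in all the points $x_m$ as follows. A coordinate $z(\xi)$ or $b(\beta)$ receives the value $d^\rho_m$. In the slot of a test $w$, we set $(y_m)_w=y^\rho_m$ and $c_m(w,S)=c^\rho_m(S)$.

By the choice of the enumeration, the coordinates of $\varphi(x)$ in the slots before $\lambda_\eta$ depend only on the coordinates of $x$ in those slots. Hence $\sigma(P)$ is determined for all $P\in\mathbb A_\eta$ once those slots are filled.

**Lemma 4.4.** Suppose that the slots before $\lambda_\eta$ are filled with reals different from $\rho$, and that $\lambda_\eta$ is filled with $\rho$.

1. If $P\in\mathbb A_\eta$, then $\sigma(P)\in\mathcal E_\rho$.
2. If $P\in\mathbb A_{\eta+1}$ is nonempty, then there are a nonempty $P_0\in\mathbb A_\eta$ and $R\in\mathcal R_\rho$ such that $\mu(R)>0$ and $\sigma(P_0)\cap R\subseteq^*\sigma(P)$.

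*Proof.* Write $\varepsilon_l=\sum_{n\ge l}n2^{-n}$, so that $\varepsilon_l\to0$. Let $w$ be a test and let $\delta\ge\delta_w$. By Lemma 3.2, the following holds for almost all $k$, and for all $m\in I_k$, $S\in\mathcal S$ and $\beta<\delta_w$:

$(*)$ $\ x^\delta_m$ violates $(w,S)$ at $\beta$ if and only if $x_m$ does so and $e_{\delta_w}(\beta)<k$.

(1). It suffices to consider generators of $\mathbb A_\eta$. If $P$ prescribes a coordinate of $z$, $b$ or $y$, then $\sigma(P)$ is almost equal to a member of $\mathcal R_{\rho'}$, where $\rho'$ fills the relevant slot.

Suppose that $P$ is given by $c(w,S)=1$. Let $E_l$ be the set of $m$ such that $c_m(w,S)=1$ and $x_m$ violates $(w,S)$ at no $\beta$ with $e_{\delta_w}(\beta)<l$. This set is determined by finitely many slots before $\lambda_\eta$, so it lies in the algebra generated by $\bigcup_{\rho'\neq\rho}\mathcal R_{\rho'}$.

By $(*)$, for large $k$ every $m\in I_k\cap(\sigma(P)\mathbin\triangle E_l)$ has $(y_m)_w(n)\in S(n)$ for some $n$ with $l\le n<k$. The proportion of such $m$ in $I_k$ is at most $\varepsilon_l$. Thus $\mu(\sigma(P)\mathbin\triangle E_l)\le\varepsilon_l$, and $\sigma(P)\in\mathcal E_\rho$.

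(2). Fix $x=(z,b,y,c)\in P$. Suppose first that $\lambda_\eta$ is a single coordinate, with value $i$ at $x$. Choose $P_0\in\mathbb A_\eta$ containing $x$ such that every point of $P_0$ with value $i$ at this coordinate lies in $P$. Then $R=\{m\mid d^\rho_m=i\}$ has measure $\frac12$ and is as required.

Now suppose that $\lambda_\eta$ is the slot of a test $w$. Choose $P_0\in\mathbb A_\eta$ containing $x$, a number $l$ and a finite $\mathcal T\subseteq\mathcal S$ such that $P$ contains every point of $P_0$ that agrees with $x$ on $y_w{\restriction}l$ and on $c(w,S)$ for $S\in\mathcal T$. Increase $l$ so that $|\mathcal T|\,\varepsilon_l<\frac12$.

Next, shrink $P_0$ so that, whenever $\beta<\delta_w$ and $n=e_{\delta_w}(\beta)<l$, all its points agree with $x$ on $b(\beta)$ and on whether $z\in W^w_n$. This can be done within $\mathbb A_\eta$, because the slots that $w$ needs come before $\lambda_\eta$.

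Let $R$ consist of those $m\in I_k$, with $k\ge l$, for which
$$y^\rho_m{\restriction}l=y_w{\restriction}l,\qquad c^\rho_m(S)=c(w,S),\qquad y^\rho_m(n)\notin S(n)$$
for all $S\in\mathcal T$ and $l\le n<k$. Then $R\in\mathcal R_\rho$. The members of $\mathcal T$ have distinct restrictions to almost all $k$, so
$$\mu(R)\ge|Y_l|^{-1}\cdot2^{-|\mathcal T|}\cdot(1-|\mathcal T|\,\varepsilon_l)>0.$$

Fix $\delta\ge\max\{\delta_w,\gamma_P,\gamma_{P_0}\}$, and let $m\in\sigma^\delta(P_0)\cap R\cap I_k$ with $k$ large. Suppose that $S\in\mathcal T$ and $c(w,S)=1$. We check that $x^\delta_m$ does not violate $(w,S)$ at any $\beta<\delta_w$. Let $n=e_{\delta_w}(\beta)$.

- If $n<l$, a violation would also be a violation by $x$, which lies in $X$.
- If $l\le n<k$, a violation is excluded by the definition of $R$.
- If $n\ge k$, a violation is excluded by $(*)$.

Hence $\varphi(x^\delta_m)$ agrees with $x$ on $c(w,S)$ for every $S\in\mathcal T$. It also lies in $P_0$ and agrees with $x$ on $y_w{\restriction}l$, so $m\in\sigma^\delta(P)$. $\square$

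### 4.3. Diagonalising against functions into $T$

**Theorem 4.5.** There are a sequence $\langle x_m\mid m\in N\rangle$ in $Z\times\Omega$ and a nonempty family $\mathcal F\subseteq\mathcal P(N)$, closed under finite intersections, with the following properties.

1. $\mu(M\cap\sigma(P))>0$ for all $M\in\mathcal F$ and all nonempty $P\in\mathrm{CO}(X)$.
2. For every $g\colon N\to T$ and every nonempty $P\in\mathrm{CO}(X)$, there are $\xi<\mathfrak c$, $i\in2$, $M\in\mathcal F$ and a nonempty clopen $Q\subseteq P$ such that
   - $z(\xi)\ne i$ for all $(z,b,y,c)\in Q$, and
   - $g(m)(\xi)=i$ for almost all $m\in M\cap\sigma(Q)$.

*Proof.* Let $\langle(g_\xi,P_\xi)\mid\xi<\mathfrak c\rangle$ list the pairs $(g,P)$ in (2), each $\mathfrak c$ times. By recursion on $\eta<\mathfrak c$ we fill the slots and define increasing families $\mathcal F_\eta$, closed under finite intersections, such that $|\mathcal F_\eta|\le|\eta|+\aleph_0$ and

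$(\dagger)_\eta$ $\ \mu(M\cap\sigma(P))>0$ for all $M\in\mathcal F_\eta$ and all nonempty $P\in\mathbb A_\eta$.

Let $\mathcal F_0=\{N\}$, and take unions at limit stages. At stage $\eta$ we first enlarge the family and then fill $\lambda_\eta$.

*Enlarging the family.* We put $M_\eta=N$ unless $\lambda_\eta$ is a coordinate $z(\xi)$ with $P_\xi\in\mathbb A_\eta$. In that case, let $G_j=\{m\mid g_\xi(m)(\xi)=j\}$ for $j\in2$. We claim that there are $i\in2$ and a nonempty $P'\subseteq P_\xi$ in $\mathbb A_\eta$ such that

$(\ddagger)$ $\ \mu(M\cap\sigma(P'')\cap G_i)>0$ for all $M\in\mathcal F_\eta$ and all nonempty $P''\subseteq P'$ in $\mathbb A_\eta$.

If this fails for $i=0$ and $P'=P_\xi$, then $\mu(M'\cap\sigma(P')\cap G_0)=0$ for some $M'\in\mathcal F_\eta$ and some nonempty $P'\subseteq P_\xi$ in $\mathbb A_\eta$. This $P'$ works with $i=1$, by $(\dagger)_\eta$ applied to $M\cap M'$ and $P''$. Having chosen $i$ and $P'$, put
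$$M_\eta=G_i\cup(N\setminus\sigma(P')).$$

In either case, let $\mathcal F_{\eta+1}=\mathcal F_\eta\cup\{M\cap M_\eta\mid M\in\mathcal F_\eta\}$. Then $(\dagger)_\eta$ still holds with $\mathcal F_{\eta+1}$ in place of $\mathcal F_\eta$. To see this in the nontrivial case, use $(\ddagger)$ if $P\subseteq P'$. Otherwise use $(\dagger)_\eta$ for $P\setminus P'$, noting that $\sigma(P\setminus P')\subseteq^*M_\eta\cap\sigma(P)$.

*Filling the slot.* Choose a real $\rho$ that has not been used and that satisfies the conclusion of Lemma 4.2 for every $M\in\mathcal F_{\eta+1}$. This excludes at most $|\eta|+\aleph_0<\mathfrak c$ reals. Fill $\lambda_\eta$ with $\rho$.

Given $M\in\mathcal F_{\eta+1}$ and a nonempty $P\in\mathbb A_{\eta+1}$, take $P_0$ and $R$ from Lemma 4.4(2). Since $\sigma(P_0)\in\mathcal E_\rho$ by Lemma 4.4(1),
$$\mu(M\cap\sigma(P))\ge\mu(M\cap\sigma(P_0)\cap R)=\mu(M\cap\sigma(P_0))\,\mu(R)>0.$$
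This proves $(\dagger)_{\eta+1}$.

*Verification.* Let $\mathcal F=\bigcup_{\eta<\mathfrak c}\mathcal F_\eta$. Then (1) holds. For (2), fix $\eta_0<\mathfrak c$ with $P\in\mathbb A_{\eta_0}$. The pair $(g,P)$ is listed $\mathfrak c$ times, so it equals $(g_\xi,P_\xi)$ for some $\xi$ whose slot $z(\xi)$ is $\lambda_\eta$ with $\eta\ge\eta_0$. Take $i$ and $P'$ from stage $\eta$, let $M=M_\eta$, and let
$$Q=\{(z,b,y,c)\in P'\mid z(\xi)\ne i\}.$$
Then $M\cap\sigma(Q)\subseteq^*G_i$.

It remains to show that $Q\neq\varnothing$. Take a point of $P'$, set $c(w,S)=0$ for all $S$ and all tests $w$ whose slot comes after $\lambda_\eta$, and then set $z(\xi)=1-i$. No earlier test needs $z(\xi)$, so the resulting point is in $X$. It is in $P'$ because $P'\in\mathbb A_\eta$. $\square$

## 5. The retract

We identify $\mathbb N$ with the set $N$ of Section 4.

### 5.1. The main theorem

**Theorem 5.1.** There is a separable retract $K$ of $\mathbb N^*$ such that no continuous map $f\colon\beta\mathbb N\to\mathbb N^*$ is the identity on a nonempty relatively open subset of $K$. In particular, $K$ is not a retract of $\beta\mathbb N$.

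*Proof.* Take the sequence and the family $\mathcal F$ from Theorem 4.5. Let $\mathbb B=\mathrm{RO}(X)$, and let $s$ be given by Theorem 3.3. Consider the ideal
$$\mathcal I=\{E\subseteq N\mid E\cap M\text{ is finite for some }M\in\mathcal F\}.$$
By Theorem 4.5(1), $\sigma$ induces an embedding of $\mathrm{CO}(X)$ into $\mathcal P(N)/\mathcal I$. By Fact 1.1(1), the inverse of this embedding extends to a homomorphism $\mathcal P(N)/\mathcal I\to\mathbb B$. We thus obtain a homomorphism $q\colon\mathcal P(N)\to\mathbb B$ that vanishes on $\mathcal I$ and satisfies
$$q(\sigma(P))=P\qquad\text{for all }P\in\mathrm{CO}(X).$$
Let $\bar q$ be the induced homomorphism on $\mathcal P(N)/\mathrm{fin}$. Then $\bar q\circ s$ is the identity on $\mathrm{CO}(X)$, and hence on $\mathbb B$ by Lemma 1.2.

Let $\iota\colon\mathrm{St}(\mathbb B)\to N^*$ and $\pi\colon N^*\to\mathrm{St}(\mathbb B)$ be the Stone duals of $\bar q$ and $s$. Then $\pi\circ\iota$ is the identity. So $\iota$ is an embedding, and $\iota\circ\pi$ retracts $N^*$ onto
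$$K=\iota[\mathrm{St}(\mathbb B)].$$

By Lemma 2.4, $X$ has a countable dense set. For each of its points, choose an ultrafilter on $\mathbb B$ that contains all regular open neighbourhoods of that point. These ultrafilters are dense in $\mathrm{St}(\mathbb B)$, so $K$ is separable.

Suppose that a continuous $f\colon\beta N\to N^*$ is the identity on a nonempty open subset of $K$. Choose a nonempty $O\in\mathrm{CO}(X)$ such that $f(\iota(u))=\iota(u)$ whenever $O\in u\in\mathrm{St}(\mathbb B)$. Let $r\colon\mathbb B\to\mathcal P(N)$ be the homomorphism dual to $\pi\circ f$. Then $q\circ r$ is dual to $\pi\circ f\circ\iota$, which fixes every $u$ containing $O$. Therefore
$$Q\le q(r(Q))\qquad\text{for every clopen }Q\subseteq O.\tag{5.1}$$

For each $m\in N$, the ultrafilter $\{P\in\mathrm{CO}(X)\mid m\in r(P)\}$ determines a point $\hat x_m\in X$. Thus $r(P)=\{m\mid\hat x_m\in P\}$ for clopen $P$. Let $\hat z_m$ be the $z$-component of $\hat x_m$. By Lemma 2.5, there is a nonempty clopen $P\subseteq O$ such that $\hat z_m\in T$ for all $m\in r(P)$. Choose $g\colon N\to T$ with $g(m)=\hat z_m$ for these $m$.

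Apply Theorem 4.5(2) to $(g,P)$ to obtain $\xi$, $i$, $M$ and $Q$, and let $G=\{m\mid g(m)(\xi)=i\}$. The set $\sigma(Q)\setminus G$ has finite intersection with $M$, so it belongs to $\mathcal I$. Hence
$$Q=q(\sigma(Q))\le q(G).\tag{5.2}$$
On the other hand, if $m\in r(Q)$, then $\hat x_m\in Q\subseteq P$, so $g(m)(\xi)=\hat z_m(\xi)\ne i$. Thus $r(Q)\cap G=\varnothing$. Now (5.1) and (5.2) give
$$Q\le q(r(Q)\cap G)=0,$$
which contradicts $Q\neq\varnothing$. $\square$

### 5.2. Other copies of the same space

The theorem shows that all three conceivable behaviours occur among the copies of a single space.

**Corollary 5.2.** There are homeomorphic closed separable subspaces $K_0,K_1,K_2$ of $\mathbb N^*$ such that

1. $K_0$ is a retract of $\beta\mathbb N$;
2. $K_1$ is a retract of $\mathbb N^*$, but not of $\beta\mathbb N$;
3. $K_2$ is not a retract of $\mathbb N^*$.

*Proof.* Let $K_1=K$.

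For $K_0$, let $\langle u_m\mid m\in N\rangle$ list a countable dense subset of $\mathrm{St}(\mathbb B)$, repeating each point infinitely often. The homomorphism $a\mapsto\{m\mid a\in u_m\}$ from $\mathbb B$ to $\mathcal P(N)$ remains injective modulo finite sets. By Fact 1.1(1), it has a left inverse that vanishes on finite sets. Dually, $\mathrm{St}(\mathbb B)$ embeds in $N^*$ as a retract of $\beta N$.

For $K_2$, fix an embedding $j\colon\beta\mathbb N\to\mathbb N^*$, for instance onto the closure of a countably infinite discrete set, and let $K_2=j[K]$. A retraction of $\mathbb N^*$ onto $K_2$ would restrict to a retraction of $j[\beta\mathbb N]$ onto $j[K]$, contrary to Theorem 5.1. $\square$

The wider problem in [HM25, Question 23], to describe all retracts and all absolute retracts, is not settled here. Our construction uses $\mathfrak c$ many coordinates, and we do not know whether $\mathsf{ZFC}$ gives an example as in Theorem 5.1 with $\pi$-weight $\aleph_1$.

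## References

[BBS94] A. Bella, A. Błaszczyk and A. Szymański. On absolute retracts of $\omega^*$. *Fund. Math.* 145 (1994), 1–13.

[Bel80] M. G. Bell. Compact ccc non-separable spaces of small weight. *Topology Proc.* 5 (1980), 11–25.

[Dow14] A. Dow. A non-trivial copy of $\beta\mathbb N\setminus\mathbb N$. *Proc. Amer. Math. Soc.* 142 (2014), 2907–2913.

[Eng89] R. Engelking. *General Topology*. Heldermann, 1989.

[HM25] K. P. Hart and J. van Mill. Problems on $\beta\mathbb N$. *Topology Appl.* 364 (2025), 109092. Question numbers follow arXiv:2205.11204.

[Kop89] S. Koppelberg. *Handbook of Boolean Algebras*, vol. 1. North-Holland, 1989.

[Kun72] K. Kunen. Ultrafilters and independent sets. *Trans. Amer. Math. Soc.* 172 (1972), 299–306.

[Kun80] K. Kunen. *Set Theory: An Introduction to Independence Proofs*. North-Holland, 1980.

[Sha85] L. B. Shapiro. A counterexample in the theory of dyadic compacta. *Uspekhi Mat. Nauk* 40.5 (1985), 267–268.

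[Sim87] P. Simon. A closed separable subspace of $\beta\mathbb N$ which is not a retract. *Trans. Amer. Math. Soc.* 299 (1987), 641–655.

[Tod00] S. Todorčević. Chain-condition methods in topology. *Topology Appl.* 101 (2000), 45–82.
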